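\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\di}{\diamondsuit}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Characterizing Steiner and Minkowski symmetrization]{A short proof of the characterizations of Steiner and Minkowski symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20; secondary: 52A38, 52A39}
\keywords{convex body, Steiner symmetrization, Minkowski symmetrization, mean width}

\begin{abstract}
A single elementary argument is given for the two theorems of Bianchi, Gardner, and Gronchi that characterize Steiner and Minkowski symmetrization in a hyperplane. Under their hypotheses, the symmetral of a cylinder must rise, somewhere over its base, to half the height of the cylinder. Shrinking cylinders to a chord then shows that the symmetral of a convex body contains its Steiner symmetral, and both theorems follow in a few lines. No differentiation theorem is used, and no invariance property has to be established beforehand.
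\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways of making a convex body $K$ symmetric in a hyperplane $H$. Steiner's method slides each chord orthogonal to $H$ until its midpoint lies in $H$, and produces a body $S_HK$ of the same volume. Minkowski symmetrization averages $K$ with its mirror image, and produces a body $M_HK$ of the same mean width. Both are standard tools for proving geometric inequalities; see \cite[Chapter~9]{Gru} and \cite[Chapter~10]{Sch}.

Bianchi, Gardner, and Gronchi \cite{BGG} discovered that very few properties determine these processes. Let $n\ge 2$, and let $\di$ send the sets of a given class in $\R^n$ to $H$-symmetric sets of that class. Assume that $\di$ preserves inclusions, and that it either fixes the $H$-symmetric spherical cylinders or leaves projections on $H$ unchanged. Their main results, \cite[Corollary~10.4 and Theorem~9.2(i)]{BGG}, state that {\em if $\di$ acts on convex bodies and preserves volume, then $\di=S_H$}, and that {\em if $\di$ acts on convex bodies, or on all nonempty compact convex sets, and preserves mean width, then $\di=M_H$}. This note gives one short proof of both. For later developments, see \cite{BGGK, Sar} and the survey \cite{BG}.

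The only complete proofs I have seen are those in \cite{BGG}. There the first statement is obtained by comparing volumes inside cylinders and applying Lebesgue's differentiation theorem. The second rests on the inclusions
\begin{equation}\label{intro}
S_HK\subset \di K\subset M_HK,
\end{equation}
which also imply the first. Most of the work lies in four implications that precede \eqref{intro}. Projection invariance implies invariance on $H$-symmetric spherical cylinders, and this implies invariance on all $H$-symmetric sets \cite[Theorems~6.3 and~6.5]{BGG}. The last property implies projection invariance \cite[Theorem~6.1]{BGG}. Together, these properties force $\di$ to move an $H$-symmetric set back into place after a translation orthogonal to $H$ \cite[Theorem~7.4]{BGG}. Then \eqref{intro} is deduced from representations of $S_HK$ as a union and $M_HK$ as an intersection \cite[Theorem~7.1 and Corollary~7.3]{BGG}.

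Here the order is reversed, and the left-hand inclusion in \eqref{intro} is proved first, straight from the hypotheses. This is possible because it does not require identifying the symmetral of any set, not even that of a cylinder: {\em one point} in the symmetral of each cylinder is enough. The characterization of $S_H$ follows at once. Of the four implications above, the first three become unnecessary and the fourth becomes a one-line consequence.

Several ingredients are borrowed. The idea of localizing $\di$ to thin cylinders, and the use of a strictly increasing set function to turn an inclusion into an equality, come from \cite{BGG}. So does the support function computation for the right-hand inclusion, which is taken from the proof of \cite[Theorem~7.1]{BGG}. The closest antecedents of the argument for the left-hand inclusion are due to Saroglou. In \cite[Lemma~3.4]{Sar} he uses small cylinders inside $K$ to show that its projection on $H$ cannot shrink. In \cite[Proposition~4.4]{Sar} he uses thin cylinders about a segment to find its symmetral, for maps that preserve an intrinsic volume and are already known to fix all $H$-symmetric sets. The property of respecting $H$-cylinders, which covers the two alternative hypotheses at once, is from Bianchi, Gardner, Gronchi, and Kiderlen \cite[Section~3]{BGGK}. No result of these papers is assumed in the proofs below.

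Sections~\ref{prelim} and~\ref{props} fix the notation and the hypotheses. The main argument occupies Section~\ref{role}, and the two characterizations are read off in Sections~\ref{Mink} and~\ref{Stein}. As a supplement, Theorem~\ref{compact} removes the differentiation theorem from the result on compact sets in \cite{BGG} as well. Section~\ref{problem} recalls a question that the method leaves unanswered.

\section{Preliminaries}\label{prelim}

Let $n\ge 2$, and write $B^n$ and $S^{n-1}$ for the closed unit ball and the unit sphere of $\R^n$. The symbols $\cC^n$, $\cK^n$, and $\cK^n_n$ stand for the nonempty compact sets, the nonempty compact convex sets, and the {\em convex bodies} (compact convex sets with nonempty interior), respectively. The letter $\cB$ always denotes one of these three classes.

Fix a linear subspace $H$ of dimension $i\in\{1,\dots,n-1\}$, and identify $\R^n$ with $H\times H^\perp$. The orthogonal projection of a set $K$ on $H$ is $K|H$. Its reflection in $H$ is $K^\dagger=\{(x,-y):(x,y)\in K\}$, and $K$ is {\em $H$-symmetric} when $K^\dagger=K$. The $H$-symmetric members of $\cB$ form the class $\cB_H$. A {\em spherical cylinder} is a product $D\times E$ of closed balls of positive radii in $H$ and $H^\perp$. It is $H$-symmetric precisely when $E$ is centered at the origin.

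The {\em support function} $h_K(u)=\max\{z\cdot u:z\in K\}$ of $K\in\cK^n$ is continuous, and $K\subset L$ if and only if $h_K\le h_L$. Also, $h_{K+L}=h_K+h_L$ and $h_{\conv(K\cup L)}=\max\{h_K,h_L\}$. The {\em mean width} $w(K)$ is twice the average of $h_K$ over $S^{n-1}$. We write $\cH^k$ for $k$-dimensional Hausdorff measure and $V_n=\cH^n$ for volume.

A real function $F$ on $\cB$ is {\em strictly increasing} if $F(K)<F(L)$ whenever $K\subsetneq L$. Mean width is strictly increasing on $\cK^n$, since support functions are continuous. Volume is strictly increasing on $\cK^n_n$, since a proper closed subset of a convex body misses some ball inside that body. Both are invariant under translations and reflections.

When $i=n-1$, we identify $H^\perp$ with $\R$, so that a spherical cylinder has the form $D\times[a,b]$ with $a<b$. A {\em chord} of $K\in\cK^n$ is a nonempty intersection $\{x\}\times[a,b]$, $a\le b$, of $K$ with a line orthogonal to $H$. Replacing each chord by $\{x\}\times[-(b-a)/2,(b-a)/2]$ gives the {\em Steiner symmetral} $S_HK$. The {\em Minkowski symmetral} is $M_HK=\frac12(K+K^\dagger)$. Both $S_H$ and $M_H$ map $\cB$ into $\cB_H$ for $\cB=\cK^n$ and $\cB=\cK^n_n$; see \cite[Chapter~9]{Gru} for $S_H$. Cavalieri's principle and the additivity of support functions give
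\begin{equation}\label{pres}
V_n(S_HK)=V_n(K)\qquad\text{and}\qquad w(M_HK)=w(K).
\end{equation}

\section{Properties of symmetrizations}\label{props}

Following \cite{BGG}, any map $\di:\cB\to\cB_H$ is called an {\em $i$-symmetrization}. Five properties of such a map will appear. In the list, $K$ and $L$ range over $\cB$, and $D$ over the closed balls of positive radius in $H$.

\smallskip

1. ({\em Monotonic})\quad If $K\subset L$, then $\di K\subset\di L$.

2. ({\em $F$-preserving})\quad $F(\di K)=F(K)$, for a given function $F$ on $\cB$.

3. ({\em Invariant on $H$-symmetric spherical cylinders})\quad $\di Z=Z$ for each such cylinder $Z$.

4. ({\em Projection invariant})\quad $(\di K)|H=K|H$.

5. ({\em Respects $H$-cylinders})\quad If $K\subset D\times H^\perp$, then $\di K\subset D\times H^\perp$.

\smallskip

For $i=n-1$, the maps $S_H$ and $M_H$ have properties 1, 3, 4, and 5 by their definitions. In view of \eqref{pres}, only uniqueness has to be proved in the characterizations. Properties 3 and 4 will be used solely through the following observation (compare \cite[Section~3]{BGGK}).

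\begin{lem}\label{respect}
A monotonic $i$-symmetrization with property 3 or 4 respects $H$-cylinders.
\end{lem}

\begin{proof}
This is clear for property 4. If property 3 holds and $K\subset D\times H^\perp$, enclose $K$ in an $H$-symmetric spherical cylinder $D\times E$. Then $\di K\subset\di(D\times E)=D\times E$.
\end{proof}

\section{The Steiner and Minkowski symmetrals as bounds}\label{role}

By Lemma~\ref{respect}, the next theorem contains the inclusions of \cite[Theorem~7.4]{BGG}.

\begin{thm}\label{main}
Let $\dim H=n-1$ and let $\cB=\cK^n$ or $\cK^n_n$. Let $F$ be a strictly increasing function on $\cB$ with $F(L+y)=F(L)$ for $L\in\cB_H$ and $y\in H^\perp$. If $\di:\cB\to\cB_H$ is monotonic and $F$-preserving and respects $H$-cylinders, then
$$
S_HK\subset\di K\subset M_HK
$$
for every $K\in\cB$.
\end{thm}

\begin{proof}
{\em The left-hand inclusion for convex bodies.} If $Z=D\times[c-s,c+s]$ is a spherical cylinder, then
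\begin{equation}\label{top}
\di Z\ \text{ meets }\ D\times\{s\}.
\end{equation}
Otherwise $\di Z$, being a convex $H$-symmetric subset of $D\times\R$, would lie in $D\times(-s,s)$. This would give $F(\di Z)<F(D\times[-s,s])=F(Z)$, a contradiction.

Let $I=\{x\}\times[a,b]$ be a chord of a convex body $K$, and fix any spherical cylinder $Z=D\times[c-s,c+s]$ contained in $K$. For $0<\lambda<1$, the set $(1-\lambda)I+\lambda Z$ is a spherical cylinder in $K$, with base and half-height
$$
D_\lambda=(1-\lambda)x+\lambda D\qquad\text{and}\qquad s_\lambda=(1-\lambda)\frac{b-a}{2}+\lambda s.
$$
By \eqref{top} and monotonicity, $\di K$ meets $D_\lambda\times\{s_\lambda\}$. As $\lambda\to0$, these sets shrink to the point $(x,(b-a)/2)$, which therefore belongs to the closed set $\di K$. Since $\di K$ is convex and $H$-symmetric, it contains $S_HI$. Thus $S_HK\subset\di K$.

\smallskip

{\em The right-hand inclusion.} If $L$ is an $H$-symmetric convex body and $y\in H^\perp$, the first part gives $L=S_H(L-y)\subset\di(L-y)$. Both ends have the same value of $F$, so
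\begin{equation}\label{back}
\di(L-y)=L.
\end{equation}

Let $K\in\cB$, $u\in S^{n-1}\setminus H$, and $\ee>0$. Choose $y\in H^\perp$ with $2y\cdot u=h_{K^\dagger}(u)-h_K(u)$. The support functions of $K+y$ and of its reflection $K^\dagger-y$ then both take the value $h_{M_HK}(u)$ at $u$. The set
$$
L=\conv\big((K+y)\cup(K^\dagger-y)\big)+\ee B^n
$$
is an $H$-symmetric convex body with $K\subset L-y$. By monotonicity and \eqref{back}, $\di K\subset L$, whence
$$
h_{\di K}(u)\le h_L(u)=h_{M_HK}(u)+\ee.
$$
So $h_{\di K}\le h_{M_HK}$ on $S^{n-1}\setminus H$, and by continuity on $S^{n-1}$. Thus $\di K\subset M_HK$.

\smallskip

{\em The left-hand inclusion for the remaining sets.} (This case is not needed for the characterizations.) Suppose that $\cB=\cK^n$ and that $I$ is a chord of $K\in\cK^n$. Then $\di I\subset M_HI=S_HI$ and $F(\di I)=F(S_HI)$, so $S_HI=\di I\subset\di K$.
\end{proof}

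The invariance properties that precede these inclusions in \cite{BGG} now follow from them. Indeed, $S_HK$ and $M_HK$ both have projection $K|H$, and both equal $L$ when $K=L+y$ with $L\in\cB_H$ and $y\in H^\perp$.

\section{Characterization of Minkowski symmetrization}\label{Mink}

\begin{thm}\label{MinkThm}
Let $\dim H=n-1$, let $\cB=\cK^n$ or $\cK^n_n$, and let $\di:\cB\to\cB_H$ be monotonic and mean width preserving. If $\di$ is invariant on $H$-symmetric spherical cylinders, or is projection invariant, or merely respects $H$-cylinders, then $\di=M_H$.
\end{thm}

\begin{proof}
Let $K\in\cB$. Lemma~\ref{respect} and Theorem~\ref{main} with $F=w$ give $\di K\subset M_HK$. By \eqref{pres}, these sets have the same mean width, so they coincide.
\end{proof}

Steiner symmetrization shows that preservation of mean width is needed here. For the necessity of the other two hypotheses, see \cite[Examples~5.10 and~5.12]{BGG}.

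\section{Characterizations of Steiner symmetrization}\label{Stein}

The next result uses only the first part of the proof of Theorem~\ref{main}.

\begin{thm}\label{SteinThm}
Let $\dim H=n-1$ and let $\di:\cK^n_n\to(\cK^n_n)_H$ be monotonic and volume preserving. If $\di$ is invariant on $H$-symmetric spherical cylinders, or is projection invariant, or merely respects $H$-cylinders, then $\di=S_H$.
\end{thm}

\begin{proof}
Let $K\in\cK^n_n$. Lemma~\ref{respect} and Theorem~\ref{main} with $F=V_n$ give $S_HK\subset\di K$. By \eqref{pres}, these convex bodies have the same volume, so they coincide.
\end{proof}

Both results announced in the introduction are now proved. In \cite{BGG}, Theorem~\ref{SteinThm} is reached by way of a statement about compact sets, \cite[Theorem~10.1(i)]{BGG}. That statement can also be obtained without differentiating integrals. A compact set need not contain any cylinder, but each of its neighborhoods contains a thin cylinder about each of its sections.

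For $K\in\cC^n$ and $x\in H$, put $K_x=\{y\in H^\perp:(x,y)\in K\}$ and $m_K(x)=\cH^{n-i}(K_x)$. By compactness, an open set containing $K_x$ contains $K_{x'}$ for all $x'$ near $x$. Hence $m_K$ is upper semicontinuous.

\begin{thm}\label{compact}
Let $\dim H=i\in\{1,\dots,n-1\}$ and let $\di:\cC^n\to\cC^n_H$ be monotonic and volume preserving. If $\di$ has one of the properties 3, 4, and 5, then for each $K\in\cC^n$ we have $m_{\di K}=m_K$ at $\cH^i$-almost every point of $H$.
\end{thm}

\begin{proof}
By Lemma~\ref{respect}, $\di$ respects $H$-cylinders. Let $\ee>0$ and $L=K+\ee B^n$. If $D$ is a ball in $H$ with center $x\in K|H$ and radius at most $\ee$, then $D\times K_x\subset L$. Its symmetral lies in $(\di L)\cap(D\times H^\perp)$ and has volume $\cH^i(D)\,m_K(x)$, so Fubini's theorem gives $\sup_D m_{\di L}\ge m_K(x)$. Shrinking $D$ and using upper semicontinuity, we get $m_{\di L}(x)\ge m_K(x)$. This holds trivially for $x\notin K|H$, and monotonicity gives $m_{\di L}\ge m_{\di K}$. Therefore
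$$
\int_H\max\{m_K,m_{\di K}\}\,d\cH^i\le V_n(\di L)=V_n(K+\ee B^n).
$$
Since $K$ is compact, the right-hand side tends to $V_n(K)$ as $\ee\to0$. But $m_K$ and $m_{\di K}$ each have integral $V_n(K)$, so each agrees almost everywhere with their maximum.
\end{proof}

\section{An open problem}\label{problem}

Theorem~\ref{main} applies on $\cK^n_n$ to every intrinsic volume $V_j$, $1\le j\le n$. It determines $\di$ when $j=1$ or $j=n$, because one of the two bounds then preserves $V_j$. It does not settle the intermediate cases, which form \cite[Problem~11.1]{BGG} and, as far as I know, remain open.

\begin{prob}
Suppose that $\dim H=n-1$ and $2\le j\le n-1$. Can a monotonic $(n-1)$-symmetrization on $\cK^n$ or $\cK^n_n$ with property 3 or 4 preserve $V_j$?
\end{prob}

For subspaces $H$ of dimension at most $n-j$, Saroglou \cite[Theorem~4.1]{Sar} has shown that no monotonic $V_j$-preserving symmetrization fixes all $H$-symmetric sets.

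\end{document}
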